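\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{\nu-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complex potentials with symmetries]{Eigenvalue bounds for Schr\"odinger operators\\ with complex potentials and symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laptev--Safronov bound $|E|^\gamma\leq C\int|V|^{\gamma+\nu/2}\,dx$ for eigenvalues of $-\Delta+V$ in $L^2(\R^\nu)$, $\nu\geq2$, holds for general complex potentials only up to $\gamma=1/2$, but for radial ones if $\gamma<\nu/2$. We find the exact range for potentials invariant under an arbitrary closed subgroup of $O(\nu)$. It is $\gamma\leq(m+1)/2$, $\gamma<\nu/2$, where $m$ is the smallest dimension of an orbit on the unit sphere. Beyond this range we determine the optimal amount of angular integrability under which a bound survives.
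\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the location of the eigenvalues $E$ of
$$
-\Delta+V\qquad\text{in}\ L^2(\R^\nu)\,,\quad \nu\geq2\,,
$$
where $V\in L^q(\R^\nu)$ is complex-valued, $q=\gamma+\nu/2$ and $\gamma>0$. The operator is defined by its $m$-sectorial form. Following a one-dimensional result of Abramov, Aslanyan and Davies \cite{AAD}, Laptev and Safronov \cite{LS} conjectured that
\begin{equation}\label{eq:ls}
|E|^\gamma\leq C\int_{\R^\nu}|V|^{\gamma+\nu/2}\,dx
\end{equation}
for $\gamma\leq\nu/2$ and $E\notin[0,\infty)$. Frank \cite{F1} proved this for $\gamma\leq1/2$, and B\"ogli and Cuenin \cite{BC} disproved it for $\gamma>1/2$. On the other hand, Frank and Simon \cite{FS} showed that it is true for radial potentials if $\gamma<\nu/2$. More generally, with
$$
\|V\|_{q,s}:=\Big(\int_0^\infty\|V(r\,\cdot)\|_{L^s(\Sph)}^q\,r^{\nu-1}\,dr\Big)^{1/q}\,,
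$$
their Theorem 4.1 says that $|E|^\gamma\leq C\|V\|_{q,\infty}^q$ for $1/2<\gamma<\nu/2$.

We determine how much symmetry and how much angular integrability are really needed. Let $G\subset O(\nu)$ be a closed subgroup, possibly trivial, with Lie algebra $\mathfrak g$. A function is \emph{invariant} if it is invariant under $G$. We put
$$
m:=\min_{\omega\in\Sph}\dim(G\omega)\,,\qquad k:=\nu-1-m\,,\qquad q_m:=\frac{\nu+1+m}2\,.
$$

\begin{theorem}\label{main}
Let $\nu\geq2$, $\gamma>0$, $q=\gamma+\nu/2$ and $q\leq s\leq\infty$. There is a constant $C$ such that
\begin{equation}\label{eq:main}
|E|^\gamma\leq C\,\|V\|_{q,s}^q
\end{equation}
for all invariant $V$ and all eigenvalues $E\in\C$ of $-\Delta+V$ if and only if
\begin{equation}\label{eq:adm}
q<\nu\qquad\text{and}\qquad \frac{k}{2s}\leq\frac\nu q-1\,.
\end{equation}
If \eqref{eq:adm} is violated, then \eqref{eq:main} fails already for non-real $E$.
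\end{theorem}

Our results may be summarized as follows.
\begin{enumerate}
\item[(A)] The bound \eqref{eq:ls} holds for all invariant potentials if and only if $\gamma\leq(m+1)/2$ and $\gamma<\nu/2$. This is the case $s=q$.
\item[(B)] Without any symmetry, $L^\infty(\Sph)$ in the theorem of Frank and Simon can be replaced by $L^s(\Sph)$ with $s=\frac{(\nu-1)(\nu+2\gamma)}{2(\nu-2\gamma)}$, and by no smaller exponent. This is the case $m=0$.
\item[(C)] For $m\leq\nu-2$ and $\gamma>(m+1)/2$ we prove a sharp substitute for \eqref{eq:ls} involving $\dist(E,[0,\infty))$ (Theorem \ref{long}).
\end{enumerate}

The cases $m=0$ and $m=\nu-1$ of (A) are the results recalled above. To our knowledge, the bounds for $1\leq m\leq\nu-2$ are new for every $\gamma>1/2$. For example, the range is $\gamma\leq j/2$ for $O(j)\times O(\nu-j)$ with $j\leq\nu/2$. For $\nu=2n\geq4$, invariance under the single circle $x\mapsto e^{i\tau}x$ of $\C^n$ extends the range from $\gamma\leq1/2$ to $\gamma\leq1$. In (B), larger values of $s$ can be reached by interpolating known estimates, and the point is the critical value. Statement (C) for $m=0$ is due to Frank \cite{F3}, and its sharpness to \cite{BC}. We do not discuss optimal constants, nor exponents $s<q$ when $\gamma<(m+1)/2$.

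\medskip

The closest earlier work in harmonic analysis is that of Mandel and Oliveira e Silva \cite{MO}. They found the sharp Stein--Tomas inequality for \emph{functions} invariant under $O(j)\times O(\nu-j)$, and their exponent corresponds to our $q_m$. For resolvent bounds on invariant functions see also \cite{WY,M}. Such results do not give (A), because an eigenfunction of an invariant potential need not be invariant. It may carry a large angular momentum and travel along the orbits. We therefore prove a restriction bound in which only the \emph{weight} is invariant (Theorem \ref{restr}). It contains the Stein--Tomas inequality of \cite{MO}.

In Section \ref{sec:restr} we decompose according to the angle between a ray and the orbits. This is modelled on the analysis of turning points by Koch and Tataru \cite{KT}. For $m=1$ all angles contribute equally, which threatens a logarithmic loss. We remove it by proving a gain between different scales, a strategy that Jeong, Lee and Ryu \cite{JLR} used for the Hermite operator; see also \cite{XZ}.

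In Section \ref{sec:bounds} we pass from the restriction bound to the resolvent. Earlier arguments of this kind \cite{WY,CK} lose in the exponent. Ours does not, and rests on the Christ--Kiselev lemma in the radial variable and on Bessel function bounds of Barcel\'o, Ruiz and Vega \cite{BRV}. The counterexamples in Section \ref{sec:counter} adapt the method of \cite{BC}.

\medskip

We write $R_0(z)=(-\Delta-z)^{-1}$ and $\E g(x)=\int_{\Sph}e^{ix\cdot\xi}g(\xi)\,d\xi$. Norms without subscript are $L^2$ norms or $L^2$ operator norms. Implicit constants may depend on $G$ and on the exponents, and $N$ is an arbitrarily large number. To \emph{interpolate} bounds on $W_1TW_2$ means to apply Stein's interpolation theorem to complex powers of $|W_i|$ and of $\|W_i(r\,\cdot)\|_{L^{2s}}$. These powers are invariant if $W_i$ is.

\section{Counterexamples}\label{sec:counter}

The following theorem gives the necessity of \eqref{eq:adm}. Part (a) does so if $k/(2s)>\nu/q-1$, in particular if $q>\nu$, and part (b) if $q=\nu$. The failure of \eqref{eq:ls} for radial potentials and large $\gamma$ goes back to \cite{FS,B}.

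\begin{theorem}\label{counter}
For all large $R$ the following holds.
\begin{enumerate}
\item[(a)] There is an invariant $V$ with an eigenvalue $1+i\epsilon$, $\epsilon\sim1/R$, such that $\|V\|_{q,s}\lesssim R^{-1+\nu/q-k/(2s)}$ for all $q,s$.
\item[(b)] There is a radial $V$ with an eigenvalue $1+i\epsilon$, $\epsilon>0$, such that $\|V\|_{\nu,\infty}\lesssim(\log R)^{1/\nu-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the construction of \cite[Section 2]{BC} within the invariant functions. Let $w\geq0$ be bounded, invariant and compactly supported, and let $z=1+i\epsilon$. The operator $w^{1/2}\im R_0(z)\,w^{1/2}$ is compact, non-negative and real. Let $\ell>0$ be its largest eigenvalue on invariant functions, and $\phi$ a real invariant eigenfunction. Then $\psi=R_0(z)w^{1/2}\phi$ is invariant, non-zero and satisfies $(-\Delta-z)\psi=\ell^{-1}w\im\psi$. Hence $z$ is an eigenvalue for the invariant potential $V=-\ell^{-1}w\,(\im\psi)/\psi$, set to zero where $\psi=0$. Note that $|V|\leq w/\ell$.

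(a) Let $O$ be an orbit of dimension $m$, and let $w$ be the indicator function of $\{r\omega: R\leq r\leq2R,\ \dist(\omega,O)\leq R^{-1/2}\}$. With bump functions $\chi\in C_0^\infty(1,2)$ and $\eta\in C_0^\infty(-1,1)$, $\eta(0)=1$, put
$$
f(r\omega)=e^{ir}r^{-(\nu-1)/2}\chi(r/R)\,\eta\big(R\dist(\omega,O)^2\big)\,.
$$
Since $\dist(\cdot,O)^2$ is smooth near $O$, the last factor has spherical Laplacian $O(R)$. Thus $\|(\Delta+1)f\|\leq\epsilon\|f\|$ with $\epsilon=C/R$. Jensen's inequality for $t\mapsto\epsilon/(t+\epsilon^2)$ gives $(f,\im R_0(z)f)\geq\|f\|^2/(2\epsilon)$. So $|V|\leq2\epsilon w$. The angular support of $w$ has measure $O(R^{-k/2})$, and (a) follows.

(b) Take $G=O(\nu)$, $w=|x|^{-1}\one_{\{1<|x|<R\}}$ and the trial function $f=w^{1/2}\E1$, for which $\|f\|^2\sim\log R$. As $\epsilon\to0$,
$$
(f,w^{1/2}\im R_0(z)w^{1/2}f)\to c\,\|\E^*w^{1/2}f\|^2\gtrsim|(1,\E^*w^{1/2}f)|^2=\|f\|^4\,.
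$$
So $\ell\gtrsim\log R$ for small $\epsilon$, while $\|w\|_{\nu,\infty}=(\log R)^{1/\nu}$.
\end{proof}

\section{Bounds in the range \eqref{eq:adm}}\label{sec:bounds}

\subsection{Eigenvalue bounds}

If $m=\nu-1$, invariant functions are radial and \eqref{eq:main} is \cite[Theorems 3.2 and 4.1]{FS}. In this section we therefore assume $m\leq\nu-2$. Besides \eqref{eq:main} we shall prove

\begin{theorem}\label{long}
If $\gamma\geq(m+1)/2$ and $V$ is invariant, then every eigenvalue $E\notin[0,\infty)$ satisfies
$$
\dist(E,[0,\infty))^{\gamma-(m+1)/2}\,|E|^{(m+1)/2}\leq C\int_{\R^\nu}|V|^{\gamma+\nu/2}\,dx\,.
$$
\end{theorem}

By Theorem \ref{counter}(a), the power of the distance cannot be lowered. Both eigenvalue bounds come from a resolvent bound, which in turn comes from a restriction bound.

\begin{theorem}\label{res}
Let $\nu/2<q\leq s$ satisfy \eqref{eq:adm}. Then for invariant $W_1,W_2$ and $z\notin[0,\infty)$,
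$$
\|W_1R_0(z)W_2\|\leq C|z|^{\nu/(2q)-1}\|W_1\|_{2q,2s}\|W_2\|_{2q,2s}\,.
$$
\end{theorem}

\begin{theorem}\label{restr}
Let $1\leq q\leq s$ satisfy \eqref{eq:adm}. Then $\|W\E\|\leq C\|W\|_{2q,2s}$ for invariant $W$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{long}]
We argue as in \cite[Proposition 3.1]{FS}. Let $E\neq0$, let $\psi\in H^1$ be an eigenfunction and put $W=|V|^{1/2}$. Then $W\psi\in L^2$ by Sobolev's inequality, and $W\psi\neq0$ since $-\Delta$ has no eigenvalues. The functions
$$
\psi_\epsilon=R_0(E+i\epsilon)(-\Delta-E)\psi=-R_0(E+i\epsilon)V\psi
$$
converge to $\psi$ in $L^2$ as $\epsilon\to0$. By Fatou's lemma, $1\leq\liminf\|WR_0(E+i\epsilon)W\|$. Now Theorem \ref{res} gives \eqref{eq:main}. For Theorem \ref{long} we first interpolate Theorem \ref{res} at $q=s=q_m$ with $\|R_0(z)\|=\dist(z,[0,\infty))^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{res}}

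We assume Theorem \ref{restr}, which is proved in Section \ref{sec:restr}. By H\"older's inequality on the sphere we may take $s<\infty$, and by approximation we may take $W_i$ bounded with compact support. Then the matrix elements of $\zeta^{2-\nu/q}W_1R_0(\zeta^2)W_2$ are analytic in $\im\zeta>0$, continuous up to the real line and polynomially bounded. By the Phragm\'en--Lindel\"of principle, scaling and complex conjugation, it suffices to treat $z=1+i0$.

Let $p=2q/(q-1)>2$, and let $Y$ be the space of functions on $\Sph$ with norm
$$
\|f\|_Y=\Big\|\Big(\int_G|f(h\,\cdot)|^2\,dh\Big)^{1/2}\Big\|_{L^{2s/(s-1)}}=\sup\big\{\|wf\|: w\ \text{invariant},\ \|w\|_{2s}\leq1\big\}\,,
$$
where $dh$ is normalized Haar measure. It is a closed subspace of $L^{2s/(s-1)}(\Sph;L^2(G))$, hence a UMD space. Let $\Lambda$ act on spherical harmonics of degree $l$ as multiplication by $\mu=l+(\nu-2)/2$. We write $H_\mu=H^{(1)}_\mu$ and
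$$
\kappa=\frac{\nu-1}p-\frac{\nu-2}2\,,\qquad\text{so that}\qquad \kappa+\frac1p=1-\frac\nu{2q}\in\Big(0,\frac12\Big)\,.
$$
By separation of variables and H\"older's inequality, Theorem \ref{restr} says that
\begin{equation}\label{eq:hom}
\|r^\kappa J_\Lambda(r)g\|_{L^p(\R_+;Y)}\lesssim\|g\|\,.
\end{equation}
In the same way, Theorem \ref{res} follows once we show that the kernel
\begin{equation}\label{eq:kernel}
(rr')^\kappa J_\Lambda(\min\{r,r'\})\,H_\Lambda(\max\{r,r'\})
\end{equation}
defines a bounded operator from $L^{p'}(\R_+;Y^*)$ to $L^p(\R_+;Y)$.

For a fixed $l$ this is \cite[Proposition 4.5]{FS}, which applies since $\nu/2<q<\nu$. So we may restrict to $\mu\geq2$. We may also restrict to finitely many $\mu$, provided the bounds are uniform. By symmetry it suffices to consider $r'<r$. The proof uses Lemma \ref{bessel} from the appendix and the following two consequences of \eqref{eq:hom}.

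\begin{lemma}\label{window}
Let $A\geq1$, $\lambda\geq1$ and $A^{-1}\lambda^{-1/3}\leq\sigma\leq1$. If $f$ has $\Lambda$-spectrum in $\{\mu\geq2:|\mu-\lambda|\leq A\sigma^2\lambda\}$, then
$$
\|f\|_Y\lesssim_A\lambda^{1/2-\kappa}\sigma^{1/2+1/p}\|f\|\,.
$$
\end{lemma}

\begin{proof}
The functions $j_\mu=r^{1/2}J_\mu$ and $h_\mu=r^{1/2}H_\mu$ solve $v''=r^{-2}(\mu^2-\frac14-r^2)v$ and have Wronskian $2i/\pi$. Let $I$ be the interval of length $1/\sigma$ with left endpoint $\lambda+2A\sigma^2\lambda$. On $I$ we have $r\sim\lambda$ and $r-\mu\sim\sigma^2\lambda$. By Lemma \ref{bessel}(i) and the equation, $|h_\mu|\lesssim\sigma^{-1/2}$ and $|h_\mu''|\lesssim\sigma^{3/2}$ on $I$. Therefore $|h_\mu'|\lesssim\sigma^{1/2}$.

The function $v(r)=j_\Lambda(r)f$ satisfies
$$
v''=r^{-2}j_\Lambda(r)(\Lambda^2-\lambda^2)f+r^{-2}(\lambda^2-\tfrac14-r^2)v\,.
$$
So \eqref{eq:hom} bounds $v$ and $\sigma^{-2}v''$ in $L^p(I;Y)$ by $C\lambda^{1/2-\kappa}\|f\|$. By Sobolev's inequality on $I$,
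$$
\|j_\Lambda(r)f\|_Y+\sigma^{-1}\|j'_\Lambda(r)f\|_Y\lesssim\sigma^{1/p}\lambda^{1/2-\kappa}\|f\|\,,\qquad r\in I\,.
$$
Fix $r\in I$ and apply this to $h'_\Lambda(r)f$ and $h_\Lambda(r)f$ in the identity $\frac{2i}\pi f=j_\Lambda h'_\Lambda f-j'_\Lambda h_\Lambda f$.
\end{proof}

\begin{lemma}\label{error}
If $|b_\mu(r)|\leq(|r-\mu|+\mu^{1/3})^{-1}$, then $\|r^\kappa b_\Lambda(r)g\|_{L^p(\R_+;Y)}\lesssim\|g\|$.
\end{lemma}

\begin{proof}
Let $g_n$ be the part of $g$ with $n^{3/2}\leq\mu<(n+1)^{3/2}$. Put $r=\tau^{3/2}$ and $\beta=3\kappa/2+1/(2p)\in(-1/p,3/4)$. Lemma \ref{window} with $\lambda=n^{3/2}$ and $\sigma=n^{-1/2}$ gives
$$
\tau^{1/(2p)}\|r^\kappa b_\Lambda(r)g\|_Y\lesssim\sum_{n\geq1}\frac{\tau^\beta n^{1/2-\beta}}{(\tau+n)^{1/2}(1+|\tau-n|)}\,\|g_n\|\,.
$$
We need the norm of this in $L^p(d\tau)$. The terms with $\tau/2\leq n\leq2\tau$ are dominated by a convolution with $(1+|\cdot|)^{-1}$, which maps $\ell^2$ to $L^p$. By the Schwarz inequality the others contribute at most $C\tau^\beta(1+\tau)^{-\beta-1/2}\|g\|$, which belongs to $L^p$.
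\end{proof}

We split \eqref{eq:kernel} at $r=r_\mu:=\mu-\mu^{1/3}$.

\emph{The part $r\geq r_\mu$.} The weight $|r|^{p\kappa}$ belongs to the class $A_p$, so the Hilbert transform is bounded on $L^p(\R,|r|^{p\kappa}dr;Y)$; see \cite{HNVW} for UMD spaces. By Lemma \ref{bessel}(iii), \eqref{eq:hom} and Lemma \ref{error},
$$
U_1g=r^\kappa\one_{\{r\geq r_\Lambda\}}H_\Lambda(r)g
$$
is bounded from $L^2(\Sph)$ to $L^p(\R_+;Y)$. So is $U_2g=r^\kappa J_\Lambda(r)g$. Hence $U_1U_2^*$ is bounded from $L^{p'}(\R_+;Y^*)$ to $L^p(\R_+;Y)$. Since $p'<p$, the Christ--Kiselev lemma \cite{ChK} says that it stays bounded when its kernel is cut off to $r'<r$.

\emph{The part $r<r_\mu$.} For fixed $r$ we group the $\mu$ according to $\tau\leq\sqrt{\mu^2-r^2}<2\tau$ with $\tau$ dyadic. Lemma \ref{window} applies to each group with $\lambda=\sqrt{r^2+\tau^2}$ and $\sigma=\tau/\lambda$. Together with Lemma \ref{bessel}(ii) and $rr'\leq\lambda^2$, it bounds the norm from $Y^*$ to $Y$ of this part of \eqref{eq:kernel} by a constant times
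$$
\sum_\tau(rr')^\kappa\lambda^{-2\kappa-2/p}\tau^{2/p}\Big(\frac{r'}r\Big)^\tau
\leq(rr')^{-1/p}\sum_\tau\tau^{2/p}\Big(\frac{r'}r\Big)^\tau
\lesssim(rr')^{-1/p}\Big|\log\frac r{r'}\Big|^{-2/p}.
$$
The last kernel maps $L^{p'}(\R_+)$ to $L^p(\R_+)$ by the Hardy--Littlewood--Sobolev inequality in the variable $\log r$. This proves Theorem \ref{res}.\qed

\section{Restriction bounds for invariant weights}\label{sec:restr}

We shall use H\"ormander's theorem \cite[Chapter IX]{St}: if $b\in C_0^\infty(\R^m\times\R^m)$ and the smooth real phase $\Psi$ has $\det\partial_z\partial_{z'}\Psi\neq0$ on the support of $b$, then the operator with kernel $e^{i\rho\Psi}b$ has norm $O(\rho^{-m/2})$ on $L^2(\R^m)$. The constant depends only on the support, on finitely many derivatives and on a lower bound for the determinant. For $X_1,\ldots,X_m\in\mathfrak g$ we write $z\cdot X=\sum z_iX_i$.

\subsection{Reduction to a single shell}

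\begin{proposition}\label{shell}
Let $m\leq\nu-2$, $q_m\leq q<\nu$ and $k/(2s)=\nu/q-1$. If $R\geq1$ and $W$ is invariant and supported in $\{R\leq|x|\leq2R\}$, then $\|W\E\|\lesssim\|W\|_{2q,2s}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{restr}]
It suffices to consider the exponents of Proposition \ref{shell}, which include $q=s=q_m$. The others follow by interpolation with the trivial case $q=s=1$ and by H\"older's inequality. The part of $W$ in the unit ball is also trivial.

Near any point of $\Sph$ there are coordinates $\omega=e^{z\cdot X}\omega(y)$ with $z\in\R^m$ and $y\in\R^k$, and invariant functions do not depend on $z$. We may restrict to the cone $\Gamma$ over a small such chart. Let $W,W'$ be invariant and supported in the shells of radii $R$ and $R'\gg R$, and let $T=\one_\Gamma W\E\E^*W'\one_\Gamma$.

The kernel of $\E\E^*$ is $\sum_\pm e^{\pm i|x-x'|}b_\pm(|x-x'|)$ with symbols $b_\pm$ of order $-(\nu-1)/2$. Moreover $|r\omega-r'\omega'|=r'+r\Psi$, where $\Psi=-\omega\cdot\omega'+O(r/r')$ in $C^\infty$. So $\partial_z\partial_{z'}\Psi$ is non-degenerate. We apply H\"ormander's theorem for fixed $r,y,r',y'$, and then the Schwarz inequality in these variables. This gives
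$$
\|T\|\lesssim R^{-m/2}R'^{-(\nu-1)/2}\|W\|_2\|W'\|_2\,.
$$
The standard bound $\|\one_{\{|x|<R\}}\E\|^2\lesssim R$ gives $\|T\|\lesssim(RR')^{1/2}\|W\|_\infty\|W'\|_\infty$. Interpolating, we obtain
$$
\|T\|\lesssim(R/R')^{k/(4q_m)}\|W\|_{2q_m}\|W'\|_{2q_m}\,.
$$
If $q>q_m$, we interpolate once more with Proposition \ref{shell} for an exponent between $q$ and $\nu$. In all cases $\|T\|\lesssim(R/R')^{c}\|W\|_{2q,2s}\|W'\|_{2q,2s}$ with $c>0$. For $R\sim R'$ this holds by Proposition \ref{shell}. Schur's test over the dyadic shells finishes the proof.
\end{proof}

\subsection{Rays at a fixed angle to the orbits}

In this subsection $1\leq m\leq\nu-1$ and $q=q_m$. We begin with the fact that an invariant function cannot concentrate on a small box.

\begin{lemma}\label{box}
Let $F\geq0$ be invariant and supported in $\{R/2\leq|x|\leq4R\}$, and let $B$ be a rectangular box with sides $l_1\geq\ldots\geq l_\nu$. Then $\int_BF\lesssim R^{-m}l_1\cdots l_m\int F$.
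\end{lemma}

\begin{proof}
By compactness we may replace $B$ by its intersection $B'$ with a small cone near which $X_1x,\ldots,X_mx$ are independent. Averaging over $|z|\leq c$ and using invariance,
$$
\int_{B'}F\lesssim\int F(x)\,\big|\{|z|\leq c: e^{z\cdot X}x\in B'\}\big|\,dx\,.
$$
For the relevant $x$, the map $z\mapsto R^{-1}e^{z\cdot X}x$ followed by the orthogonal projection onto its tangent plane at $z=0$ is bi-Lipschitz. The projection of $B$ onto any $m$-plane has measure $\lesssim l_1\cdots l_m$.
\end{proof}

Fix $X_1,\ldots,X_m\in\mathfrak g$ and a compact set $\Omega\subset\{1/2\leq|x|\leq4\}$ on which $X_1x,\ldots,X_mx$ are independent. Let $T_x$ be their span and put $d(x,\xi)=\dist(\xi,T_x)$ for $\xi\in\Sph$. Since $T_x\perp x$,
\begin{equation}\label{eq:slab}
|x\cdot\xi|\leq|x|\,d(x,\xi)\,.
\end{equation}
Let $\alpha$ run through the dyadic numbers in $[R^{-1/3},1]$, and let $\alpha_0$ be the smallest one. We write $a\in S_\alpha$ if $a(x,\xi)$ is supported in $\{x\in R\Omega,\ \alpha/2\leq d\leq2\alpha\}$, with the lower bound omitted for $\alpha=\alpha_0$, and
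$$
|\partial_x^i\partial_\xi^ja|\lesssim(\alpha R)^{-|i|}\alpha^{-|j|}\qquad\text{for all}\ i,j\,.
$$
We put $\E[a]g(x)=\int_{\Sph}e^{ix\cdot\xi}a(x,\xi)g(\xi)\,d\xi$.

\begin{proposition}\label{angle}
If $a\in S_\alpha$, $W\geq0$ is invariant and $V=W^2$, then
$$
\|\E[a]\|^2\lesssim\alpha R\qquad\text{and}\qquad\|W\E[a]\|^2\lesssim\alpha^{(m-1)/q}\|V\|_q\,.
$$
\end{proposition}

\begin{proof}
We may assume that $V$ is supported in $\{R/2\leq|x|\leq4R\}$. Let $\delta>0$ be a small constant, to be fixed in Step 3.

\emph{Step 1. Reduction to one cap.} Partition $\Sph$ into sets $\theta$ of radius at most $\delta\alpha$ around $\delta\alpha$-separated points $\xi_\theta$, and put $g_\theta=\one_\theta g$. The operator $\E[a]^*V\E[a]$ has the kernel
$$
\int V(x)e^{ix\cdot(\xi'-\xi)}\,\overline{a(x,\xi)}\,a(x,\xi')\,dx\,.
$$
Let $|\xi-\xi'|\geq8\alpha$. On the support, $\dist(\xi-\xi',T_x)\leq|\xi-\xi'|/2$, and so $\sum_i|X_ix\cdot(\xi-\xi')|\gtrsim R|\xi-\xi'|$. The vector fields $X_ix\cdot\nabla$ are divergence-free and annihilate $V$, and each costs a factor $\alpha^{-1}$ on $a$. Each integration by parts with them therefore gains $(\alpha^2R)^{-1}\leq R^{-1/3}$. Consequently
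$$
\|W\E[a]g\|^2\lesssim\sum_\theta\|W\E[a]g_\theta\|^2+R^{-N}\|V\|_1\|g\|^2\,,
$$
and the last term is negligible.

Next we expand $a(x,\cdot)$ near $\theta$ in a Fourier series on the scale $\alpha$. The coefficients decay rapidly, uniformly in $x$, and the exponentials can be absorbed into $g_\theta$. So it suffices to bound $\int_AV|\E g_\theta|^2\,dx$, where $A$ is the set of $x$ for which $a(x,\cdot)$ does not vanish identically on $\theta$.

After a rotation, $\xi_\theta=e_\nu$. On $A$ we have $d(x,e_\nu)\leq3\alpha$, and $d(x,e_\nu)\geq\alpha/4$ if $\alpha>\alpha_0$. By \eqref{eq:slab}, $A$ lies in a slab $|x_\nu|\lesssim\alpha R$. Taking for $V$ the indicator function of the shell and using Plancherel's theorem in $x'=(x_1,\ldots,x_{\nu-1})$, we obtain the first bound. For the second one we cut $A$ into boundedly many pieces and assume that $x_\nu$ varies by at most $\delta\alpha R$ on $A$.

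\emph{Step 2. Rescaling.} Put $x=Lu=(u'/\alpha,u_\nu/\alpha^2)$, $\xi'=\alpha\eta$ and $\lambda=\alpha^3R\geq1$. Write $\tilde V=V\circ L$, $\tilde W=W\circ L$ and $\tilde A=L^{-1}A$. Changing variables, we find
$$
\int_AV|\E g_\theta|^2\,dx\lesssim\alpha^{-2}\|\one_{\tilde A}\tilde WK\tilde W\one_{\tilde A}\|\,\|g_\theta\|^2\,,
$$
where $K$ is convolution with
$$
K(u)=\int e^{i(u'\cdot\eta+u_\nu\phi(\eta))}\chi(\eta/\delta)\,d\eta\,,\qquad\phi(\eta)=\frac{\sqrt{1-\alpha^2|\eta|^2}-1}{\alpha^2}\,.
$$
Here $\chi\geq0$ is a bump function equal to $1$ on the unit ball. Note that $\phi=-|\eta|^2/2+O(|\eta|^4)$ is smooth uniformly in $\alpha$.

If $B$ is a ball of radius $O(\rho)$, then $LB$ lies in a box with one side $O(\rho/\alpha^2)$ and the others $O(\rho/\alpha)$. Lemma \ref{box} and $2q=\nu+1+m$ give
\begin{equation}\label{eq:spread}
\alpha^{-2}\|\tilde V\|_{L^q(B)}\lesssim\alpha^{(m-1)/q}(\rho/\lambda)^{m/q}\|V\|_q\,.
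\end{equation}
We decompose $K=\sum_{\rho\geq1}K_\rho$ smoothly and dyadically, with $K_\rho$ supported in $\rho/2\leq|u|\leq2\rho$ and $K_1$ in $|u|\leq2$. By this support property, it suffices to bound the contribution of $K_\rho$ on balls $B$ of radius $C\rho$ centered at points of $\tilde A$.

If $\rho>4\delta\lambda$ and $\rho\geq2$, then every $u\in\tilde A-\tilde A$ in the support of $K_\rho$ has $|u'|\geq|u_\nu|$. The phase is then non-stationary and $K_\rho(u)=O(\rho^{-N})$. This bound is trivially true for $\rho=1$. By the Hilbert--Schmidt norm and \eqref{eq:spread} with $\rho=1$, the sum of these terms obeys the desired estimate. If $\alpha=\alpha_0$, then $\lambda<8$ and there are no other terms.

For $2\leq\rho\leq4\delta\lambda$ we shall show that
\begin{equation}\label{eq:local}
\|\one_B\tilde WK_\rho\tilde W\one_B\|\lesssim\|\tilde V\|_{L^q(B^*)}\,,
\end{equation}
where $B^*$ is a fixed dilate of $B$. Since $m\geq1$, \eqref{eq:spread} then makes the sum over $\rho$ geometric, and the proposition follows.

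\emph{Step 3. Proof of \eqref{eq:local}.} Let $u_0\in\tilde A$ be the center of $B$ and $x_0=Lu_0$. We change the basis $X_i$ by a bounded matrix so that the $v_i=X_ix_0/|x_0|$ are orthonormal and $v_2,\ldots,v_m\perp e_\nu$. Then $|v_1'|=d(x_0,e_\nu)\in[\alpha/4,3\alpha]$. The matrices
$$
Z_1=\frac{L^{-1}X_1L}{\alpha^2|x_0|}\,,\qquad Z_i=\frac{L^{-1}X_iL}{\alpha|x_0|}\quad(i\geq2)
$$
have norm $O(1/\lambda)$, and $\tilde V$ is invariant under $e^{z\cdot Z}$. Moreover $Z_1u_0=(v_1'/\alpha,v_{1,\nu})$ and $Z_iu_0=(v_i',0)$ for $i\geq2$. So if $\Pi$ is the projection onto the first $\nu-1$ coordinates, the vectors $\Pi Z_iu_0$ are orthogonal with lengths in $[1/4,3]$.

On $B^*$ we use the coordinates
$$
u=e^{\rho z\cdot Z}(u_0+\rho y)=:u_0+\rho\,\Theta(y,z)\,,\qquad y\perp Z_1u_0,\ldots,Z_mu_0\,.
$$
In them $\tilde V$ depends only on $y$. Since $\rho\leq4\delta\lambda$, we have $\Theta=y+\sum z_iZ_iu_0+O(\delta)$ in $C^\infty$. By stationary phase,
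$$
K_\rho(\rho u)=\rho^{-(\nu-1)/2}e^{i\rho\Phi(u)}b(u,\rho)+O(\rho^{-N})\,,
$$
where $b$ is uniformly smooth and supported in $\{|u_\nu|\sim1,\ |u'|\lesssim\delta\}$. There $\Phi(u)=|u'|^2/(2u_\nu)+O(|u'|^4)$ and $\Phi''=u_\nu^{-1}(\Pi+O(\delta))$. Hence the mixed Hessian in $(z,z')$ of $\Phi(\Theta(y,z)-\Theta(y',z'))$ is
$$
-u_\nu^{-1}\big(\Pi Z_iu_0\cdot\Pi Z_ju_0+O(\delta)\big)_{i,j}\,.
$$
We fix $\delta$ so small that this is uniformly non-degenerate. H\"ormander's theorem in $(z,z')$ and the Schwarz inequality in $(y,y')$ give, for invariant $W_1,W_2$,
$$
\|\one_B\tilde W_1K_\rho\tilde W_2\one_B\|\lesssim\rho^{-(\nu-1+m)/2}\|\tilde W_1\|_{L^2(B^*)}\|\tilde W_2\|_{L^2(B^*)}\,.
$$
On the other hand, $\widehat{K_\rho}$ is a smooth measure on a hypersurface mollified on the scale $1/\rho$, so $\|K_\rho\|\lesssim\rho$. Since $(\nu-1+m)/2=q-1$, interpolation yields \eqref{eq:local}.
\end{proof}

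\subsection{Proof of Proposition \ref{shell}}

Let $\psi\in C_0^\infty$ be supported in $\Omega$. The function $d^2$ is smooth and non-negative, so a dyadic partition of unity in $d^2$ gives
$$
\psi(x/R)\,\E=\sum_\alpha\E[a_\alpha]\,,\qquad a_\alpha=\psi(x/R)\,\beta_\alpha(d^2)\in S_\alpha\,,
$$
with $\beta_\alpha=\beta(\cdot/\alpha^2)$ for $\alpha>\alpha_0$. Finitely many choices of $\psi$ and the $X_i$ cover the shell. We may assume $W\geq0$ and put $V=W^2$.

\medskip

\emph{Case 1: $q=q_m$ and $m\neq1$.} For $m=0$ the claim is the Stein--Tomas theorem. For $m\geq2$ the bounds of Proposition \ref{angle} can be summed over $\alpha$. This argument also works for $m=\nu-1\geq2$.

\medskip

\emph{Case 2: $q=q_m$ and $m=1$.} Here $\nu\geq3$ and $q=(\nu+2)/2$. The generators of circle subgroups are dense in $\mathfrak g$, so we may assume that $X=X_1$ satisfies $e^{2\pi X}=1$. We take for $\psi$ a function of $|x|$ and $|Xx|$.

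By Proposition \ref{angle} we may discard boundedly many $\alpha$, and so we assume $\alpha_0<\alpha\ll1$. On the support of $a_\alpha$, $\xi$ is then within $O(\alpha)$ of $\pm Xx/|Xx|$. Since $|Xv|\geq|v|$ on the range of $X$, we have $|X\xi|\sim1$ there. Using $X\xi\perp\xi$, we write
$$
Xx=(Xx\cdot\xi)\,\xi+t(x,\xi)\frac{X\xi}{|X\xi|}+n(x,\xi)\,,\qquad n\perp\xi,\ X\xi\,.
$$
Both $t$ and $n$ are linear in $x$, with $t(\xi,\xi)=|X\xi|$ and $n(\xi,\xi)=0$. On the support of $a_\alpha$,
$$
P:=|Xx|^2d^2=t^2+|n|^2\sim\alpha^2R^2\,.
$$
With a fixed cutoff in $t^2/P$ we split $a_\alpha=a^0_\alpha+a^1_\alpha$, where $a^i_\alpha\in S_\alpha$, $|n|\sim\alpha R$ on the support of $a_\alpha^0$, and $|t|\sim\alpha R$ on that of $a^1_\alpha$. Put $T_\alpha=W\E[a^i_\alpha]$ for fixed $i$. By the Cotlar--Stein lemma and Proposition \ref{angle}, it suffices to show that for some $c>0$,
\begin{equation}\label{eq:cotlar}
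\|T_\alpha^*T_{\alpha'}\|+\|T_\alpha T_{\alpha'}^*\|\lesssim(\alpha/\alpha')^c\,\|V\|_q\qquad\text{if}\ \alpha\ll\alpha'\,.
\end{equation}

\emph{The operator $T_\alpha^*T_{\alpha'}$.} The operator $\mathcal P=|Xx|^2+(Xx\cdot\nabla)^2$ is symmetric and commutes with $V$. Differentiating under the integral, we find for $a\in S_\alpha$ that
$$
\mathcal P\E[a]=\E[Pa]+(R/\alpha)\,\E[\tilde a]\,,\qquad\tilde a\in S_\alpha\,.
$$
Since $\alpha^3R\geq1$, it follows that
$$
\mathcal P\E[a^i_\alpha]=(\alpha R)^2\E[b_1]\,,\qquad\E[a^i_{\alpha'}]=(\alpha'R)^{-2}\mathcal P\E[b_2]+(\alpha'^3R)^{-1}\E[b_3]
$$
with $b_1\in S_\alpha$ and $b_2,b_3\in S_{\alpha'}$. We move $\mathcal P$ to the other factor and use Proposition \ref{angle} and $\alpha'^3R\geq(\alpha'/\alpha)^3$. This gives $\|T_\alpha^*T_{\alpha'}\|\lesssim(\alpha/\alpha')^2\|V\|_q$.

\emph{The operator $T_\alpha T_{\alpha'}^*$ for $i=0$.} Its kernel is $W(x)\mathcal K(x,y)W(y)$, where
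$$
\mathcal K(x,y)=\int_{\Sph}e^{i(x-y)\cdot\xi}a^i_\alpha(x,\xi)\,a^i_{\alpha'}(y,\xi)\,d\xi\,.
$$
On the support, $|n(x-y,\xi)|\gtrsim\alpha'R$. Since $n(\xi,\xi)=0$, the component of $x-y$ orthogonal to $\xi$ has length $\gtrsim\alpha'R$. This component is the gradient of the phase, and the higher derivatives of the phase are $O(R)$. Each integration by parts gains $(\alpha\alpha'R)^{-1}\leq R^{-1/3}$. Thus $\mathcal K=O(R^{-N})$, which is more than enough.

\emph{The operator $T_\alpha T_{\alpha'}^*$ for $i=1$.} Now $|t(x-y,\xi)|\sim\alpha'R$ on the support, so $|x-y|\gtrsim\alpha'R$. Put $e=(x-y)/|x-y|$. The amplitude is even in $\xi$ and smooth on the scale $\alpha$, and $\alpha^2|x-y|\gtrsim1$. So stationary phase gives
\begin{equation}\label{eq:sp}
\mathcal K(x,y)=\sum_\pm\frac{c_\pm e^{\pm i|x-y|}}{|x-y|^{(\nu-1)/2}}\,a^1_\alpha(x,e)\,a^1_{\alpha'}(y,e)+O\big(\alpha^{-2}(\alpha'R)^{-(\nu+1)/2}\big)\,.
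\end{equation}
The operator commutes with the circle action $y\mapsto y_\tau=e^{\tau X}y$. On functions with $f(y_\tau)=e^{il\tau}f(y)$ we may therefore replace $\mathcal K$ by $\mathcal K_l(x,y)=\frac1{2\pi}\int_0^{2\pi}\mathcal K(x,y_\tau)e^{il\tau}\,d\tau$. We claim that, uniformly in $l$,
\begin{equation}\label{eq:vdc}
|\mathcal K_l(x,y)|\lesssim(\alpha'R)^{-(\nu-1)/2}(\alpha R)^{-1/2}\,.
\end{equation}

The kernel $\mathcal K(x,y_\tau)$ vanishes unless $e^{\tau X}Xy/|Xy|$ is within $O(\alpha')$ of $\pm Xx/|Xx|$. This curve has speed at least $1$ and bounded acceleration, so $\tau$ is confined to a set of measure $O(\alpha')$. Since $\alpha^3R\geq1$, the remainder in \eqref{eq:sp} thus satisfies \eqref{eq:vdc}.

For the main terms let $\Phi(\tau)=|x-y_\tau|$ and $e=(x-y_\tau)/\Phi$. On their support $\Phi\,|Xe|=|t(x-y_\tau,e)|$, so $\Phi\sim\alpha'R$. We differentiate $\Phi^2=|x|^2+|y|^2-2x\cdot y_\tau$ twice and use $Xx\cdot e=Xy_\tau\cdot e=-\Phi'$ and $n(x,e)=n(y_\tau,e)$. The result is
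$$
\Phi\Phi''=Xx\cdot Xy_\tau-(Xx\cdot e)^2=t(x,e)\,t(y_\tau,e)+|n(x,e)|^2\,.
$$
The first term on the right has size $\alpha\alpha'R^2$ and the second is $O(\alpha^2R^2)$. Hence $|\Phi''|\sim\alpha R$ on the support. The quantities $\Phi^2$ and $(\Phi'')^2$ and the arguments of all cutoffs are rational functions of $(\cos\tau,\sin\tau)$ of bounded degree. So the support is covered by boundedly many intervals on which $\Phi\sim\alpha'R$, $|\Phi''|\sim\alpha R$ and all these functions are monotone. Van der Corput's lemma now gives \eqref{eq:vdc}.

By \eqref{eq:vdc} and the first bound of Proposition \ref{angle}, for invariant $W_1,W_2$ the norm of $W_1\E[a^1_\alpha]\E[a^1_{\alpha'}]^*W_2$ is bounded by constants times
$$
(\alpha'R)^{-(\nu-1)/2}(\alpha R)^{-1/2}\|W_1\|_2\|W_2\|_2\qquad\text{and}\qquad(\alpha\alpha')^{1/2}R\,\|W_1\|_\infty\|W_2\|_\infty\,.
$$
Interpolation gives $\|T_\alpha T_{\alpha'}^*\|\lesssim(\alpha/\alpha')^{(\nu-2)/(4q)}\|V\|_q$. This proves \eqref{eq:cotlar}.

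\medskip

\emph{Case 3: $q>q_m$ and $\nu\geq3$.} We apply Case 1 to the group $SO(\nu)$ and to the radial majorant of $W$. This gives $\|W\E\|\lesssim\|W\|_{2\nu,\infty}$ for every $W$ supported in the shell. It remains to interpolate with the bound for $q=s=q_m$.

\medskip

\emph{Case 4: $q>q_m$ and $\nu=2$.} Here $m=0$, and the weights may be arbitrary. We use the decomposition $\E_\alpha=\E[a_\alpha]$ that belongs to the group $SO(2)$, with $\psi$ radial. Then $d=|x\cdot\xi|/|x|$. We claim that for some $c>0$,
\begin{equation}\label{eq:two}
\|W_1\E_\alpha\E_{\alpha'}^*W_2\|\lesssim(\alpha/\alpha')^c\,\|W_1\|_{2q,2s}\|W_2\|_{2q,2s}\,,\qquad\alpha\leq\alpha'\,.
\end{equation}
At $(q,s)=(2,\infty)$ this holds with $c=0$, by Proposition \ref{angle} for the radial majorants. By interpolation it suffices to prove it at $q=s=3/2$ with $c=1/6$.

For $\alpha\sim\alpha'$ this follows from the Stein--Tomas theorem and the Fourier expansion in Step 1 above, since only boundedly many caps contribute at each $x$. For $\alpha\ll\alpha'$ the kernel of $\E_\alpha\E_{\alpha'}^*$ is supported in $|x-y|\gtrsim\alpha'R$, and it is $O((\alpha'R)^{-1/2})$ as in \eqref{eq:sp}. Interpolation with $\|\E_\alpha\E_{\alpha'}^*\|\lesssim(\alpha\alpha')^{1/2}R$ gives $c=1/6$.

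By \eqref{eq:two} and Schur's test, $\sum_\alpha\|W_\alpha\E_\alpha g\|^2\lesssim\|g\|^2$ whenever $\|W_\alpha\|_{2q,2s}\leq1$ for all $\alpha$. With $p=2q/(q-1)$ and $\tilde p=2s/(s-1)$, this means that $\sum_\alpha\|\E_\alpha g\|_{p,\tilde p}^2\lesssim\|g\|^2$.

Finally, for $\alpha>\alpha_0$ the function $r\mapsto\E_\alpha g(r\omega)$ has frequencies of modulus in $[\alpha/4,4\alpha]$, up to an error $O(R^{-N}\|g\|)$. Since $2\leq p,\tilde p<\infty$, the Littlewood--Paley inequality in $L^p(\R;L^{\tilde p})$ gives
$$
\Big\|\sum_\alpha\E_\alpha g\Big\|_{p,\tilde p}^2\lesssim\sum_\alpha\|\E_\alpha g\|_{p,\tilde p}^2+\|g\|^2\lesssim\|g\|^2\,.
$$
H\"older's inequality completes the proof of Proposition \ref{shell}.\qed

\appendix

\section{Bounds on Bessel functions}

The following facts were used in Section \ref{sec:bounds}. Recall that $r_\mu=\mu-\mu^{1/3}$.

\begin{lemma}\label{bessel}
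The following holds uniformly in $\mu\geq2$.
\begin{enumerate}
\item[(i)] If $r\geq r_\mu$, then $|H_\mu(r)|\lesssim r^{-1/4}(|r-\mu|+\mu^{1/3})^{-1/4}$.
\item[(ii)] If $0<r'\leq r<r_\mu$ and $t=\sqrt{\mu^2-r^2}$, then $|J_\mu(r')H_\mu(r)|\lesssim t^{-1}(r'/r)^t$.
\item[(iii)] For $r>0$,
$$
\pi i\,\one_{\{r\geq r_\mu\}}H_\mu(r)=\int_0^\infty\frac{J_\mu(\rho)\,d\rho}{\rho-r-i0}+b_\mu(r)\,,\qquad|b_\mu(r)|\lesssim\frac1{|r-\mu|+\mu^{1/3}}\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i), and part (ii) for $r'=r$, are contained in the bounds of \cite{BRV}, as listed in \cite[Proposition A.2]{FS}.

On $(0,\mu]$ we have $J_\mu>0$, and $y(\rho)=\rho J_\mu'(\rho)/J_\mu(\rho)$ solves $\rho y'=\mu^2-\rho^2-y^2$. Near zero, $y=\mu-\rho^2/(2\mu+2)+O(\rho^4)>\sqrt{\mu^2-\rho^2}$. This inequality persists on $(0,\mu)$, since at a first point of equality we would have $y'=0$ while the square root has negative derivative. So $y\geq t$ on $(0,r]$ and $J_\mu(r')\leq(r'/r)^tJ_\mu(r)$. This proves (ii).

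For (iii) we start from $\int_0^\infty e^{-\rho\sinh w}J_\mu(\rho)\,d\rho=e^{-\mu w}/\cosh w$; see \cite[\S13.2]{W}. It gives
$$
\int_0^\infty\frac{J_\mu(\rho)\,d\rho}{\rho+\zeta}=\int_0^\infty e^{-\zeta\sinh w-\mu w}\,dw\,,\qquad\zeta>0\,.
$$
We continue analytically to $\zeta=re^{-i\pi}$ and shift the contour accordingly. The integral in (iii) becomes
$$
\int_0^{\infty+\pi i}e^{r\sinh w-\mu w}\,dw=i\int_0^\pi e^{i(r\sin\theta-\mu\theta)}\,d\theta+e^{-i\pi\mu}\int_0^\infty e^{-r\sinh w-\mu w}\,dw\,.
$$
For $r<r_\mu$ this is $O(1/(\mu-r))$ by van der Corput's lemma, as required. For $r\geq r_\mu\geq\mu/3$ we use Schl\"afli's formula $\pi iH_\mu(r)=\int_{-\infty}^{\infty+\pi i}e^{r\sinh w-\mu w}\,dw$; see \cite[\S6.21]{W}. It shows that
$$
0<b_\mu(r)=\int_0^\infty e^{\mu w-r\sinh w}\,dw\leq\int_0^\infty e^{-(r-\mu)w-\mu w^3/18}\,dw\lesssim\frac1{|r-\mu|+\mu^{1/3}}\,.
$$
This proves (iii).
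\end{proof}

\end{document}
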